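\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bH}{\mathbf H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}

\begin{document}

\begin{center}{\Large\bf Equilibrium fluctuations of Kawasaki dynamics\\ in an arbitrary ergodic Gibbs state}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
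\noindent We rescale space and time diffusively in an equilibrium Kawasaki dynamics in $\R^d$ which has finite range and a bounded jump rate per unit volume. An example is the Metropolis dynamics of hard spheres. For every translation ergodic Gibbs measure, at any activity and temperature, we prove that the time increments of the density fluctuation field converge to a Gaussian process. No mixing condition, spectral gap or gradient condition is assumed. The limit is a superposition of Ornstein--Uhlenbeck modes. Their diffusion coefficients are distributed according to a spectral measure whose total mass is the Green--Kubo conductivity. If the static fluctuations have bounded variance, then every limit of the field itself is the sum of a stationary Gaussian process and an independent frozen field. The proof homogenizes a Laplacian on one-forms over the configuration space, with non-negativity taking the place of ellipticity.
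}

\section{Introduction}

Consider infinitely many particles in $\R^d$, each of which moves by random jumps at a rate depending on the particles around it. Such a process $(\gamma_t)$ is called a Kawasaki dynamics in continuum. Its generator is
\[
(HF)(\gamma)=-\sum_{x\in\gamma}\int_{\R^d}dy\,c(\gamma,x,y)\big(F(\gamma\setminus x\cup y)-F(\gamma)\big).
\]
Let $E(x,\gamma)$ be the energy of a particle at $x$ in the configuration $\gamma$. A Gibbs measure $\mu$ is reversible for the rates
\begin{equation}\label{rates}
c(\gamma,x,y)=a(x-y)\,\Phi\big(E(y,\gamma\setminus x)-E(x,\gamma\setminus x)\big),\qquad \Phi(u)=e^{-u}\Phi(-u).
\end{equation}
The choice $\Phi(u)=\min(1,e^{-u})$ gives the Metropolis dynamics. Equilibrium processes of this kind were constructed in \cite{KLR}. For $\Phi(u)=e^{-u/2}$, Kondratiev, Kutoviy and Lytvynov \cite{KKL} rescaled the jump length and the time, keeping the potential fixed. They showed that the generators converge to the generator of interacting Brownian particles.

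That limit is again a particle system. To see the collective behaviour, one has to send all microscopic lengths to zero and study the density fluctuation field
\begin{equation}\label{field}
Y^\eps_t(g)=F^\eps_g(\gamma_{t/\eps^2}),\qquad
F^\eps_g(\gamma)=\eps^{d/2}\Big(\sum_{x\in\gamma}g(\eps x)-\rho\int_{\R^d} g(\eps x)\,dx\Big).
\end{equation}
Here $\gamma_0$ has law $\mu$, and $\rho$ is the density of $\mu$. In a well mixing phase, the expected limit is the Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
\partial_tY=\chi^{-1}\nabla\cdot\sigma\nabla Y+\nabla\cdot\big(\sqrt{2\sigma}\,\xi\big),
\end{equation}
where $\chi$ is the compressibility, $\sigma$ is the conductivity matrix and $\xi$ is space-time white noise \cite{Sp91}.

For interacting Brownian particles, Spohn \cite{Sp86} derived \eqref{OU} for smooth positive potentials at small activity, under a self-adjointness assumption. Singular potentials were studied in \cite{GKLR}, also at low density. For lattice systems of gradient type, see \cite{BR,DPSW}. A Kawasaki dynamics is in general not of gradient type. The fluctuation theorems for non-gradient systems \cite{Ch,Fu,Lu} use the method of Varadhan \cite{Va}, which needs a sharp spectral gap estimate and a classification of closed forms. For interacting Gibbs measures, these tools are available on the lattice under a strong mixing condition \cite{VY}; see \cite{BS} for an account of the present state of the method. The recent results \cite{GMN,GZ} concern Poisson and Bernoulli measures. All these works rely on good decay of correlations. To our knowledge, it was not known whether a diffusive limit exists in a general Gibbs state, such as a dense fluid, a crystal or a critical state.

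The aim of this paper is to show that it does, and that it is Gaussian. We assume that the rates have finite range and that the total jump rate in a unit cube is bounded. This holds for the rates \eqref{rates} with any hard core potential that has a bounded tail of finite range, and for all finite range lattice gases. About $\mu$ we assume only reversibility, ergodicity under translations, and a second moment. Our main result is that $Y^\eps_t-Y^\eps_0$ converges to a centered Gaussian process $Z_t$ with stationary increments and
\[
\E Z_t(g)^2=2\int_{\R^d}\frac{dk}{(2\pi)^d}\,|\hat g(k)|^2\int\frac{1-e^{-t\lambda|k|^2}}{\lambda}\,\nu_{k/|k|}(d\lambda).
\]
For each direction $\theta$, $\nu_\theta$ is the spectral measure of an operator given by a variational formula. It has compact support in $[0,\infty)$ and total mass $\theta\cdot\sigma\theta$. Equation \eqref{OU} corresponds to a single atom at $\theta\cdot\sigma\theta/\chi$. One has to take increments because the variance of $Y^\eps_0$ may diverge, and one has to allow several modes because they do occur. We also describe the limits of the field itself, and we prove that $\sigma>0$ for hard core systems in dimension $d\ge2$ at every activity, provided the jumps are long enough.

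The proof follows the gradient of $e^{-tH}F^\eps_g$ rather than the function. This gradient is a one-form on the configuration space, and it evolves under a Laplacian $\bH$ on one-forms. Because distant jumps commute, $\bH$ is the sum of an operator that does not move the position of a jump and a bounded operator of finite range. Hence its Bloch fibres $\bH(k)$ are non-negative and depend analytically on $k$ in operator norm. We show that these two properties alone force $\eps^{-2}\bH(\eps k)$ to converge. The classification of closed forms is thus bypassed: the limit acts on the space of all stationary harmonic forms, whatever that space is.

Several ingredients are taken from elsewhere. The passage to one-forms goes back to Helffer and Sj\"ostrand \cite{HS}. It was combined with homogenization, for convex interactions, in \cite{NS,GOS}. Laplacians on forms over configuration spaces appear in \cite{ADL}. Our identity for commuting jumps extends, from gradients to all one-forms, the Bochner identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. The limit operator is an analogue of the spectral germ of Birman and Suslina \cite{BiSu}, whose theory assumes that zero is an isolated eigenvalue. Homogenization of periodic energies that are only globally non-negative is studied in elasticity \cite{GMT,BF}. The martingale approximation is in the spirit of \cite{KV}. Projecting on a space of modes that is not identified is an idea used on the Euler scale in \cite{Do}.

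The paper is organized as follows. Sections \ref{s2} and \ref{s3} introduce the measures and the dynamics. In Section \ref{s4} we define the Laplacian on one-forms and its diffusive limit. The main results are stated in Section \ref{s5} and proved in Section \ref{s6}.

\section{Gibbs measures on configuration spaces}\label{s2}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, with its usual $\sigma$-algebra. The cubes $Q_r=r+[-\frac12,\frac12)^d$, $r\in\Z^d$, partition $\R^d$. A function on $\Gamma$ is \emph{local} if it depends only on the part of $\gamma$ in some bounded set. We write $\mathcal F$ for the space of bounded measurable local functions, and we put
\[
\delta_r(F)=\sup\{|F(\gamma)-F(\gamma')|:\ \gamma\setminus Q_r=\gamma'\setminus Q_r\}.
\]

For an even pair potential $\phi:\R^d\to\R\cup\{+\infty\}$ of finite range, which includes the inverse temperature, let $E(x,\gamma)=\sum_{y\in\gamma}\phi(x-y)$. A probability measure $\mu$ on $\Gamma$ is a Gibbs measure with activity $z>0$ if, for all measurable $f\ge0$,
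\begin{equation}\label{GNZ}
\int\mu(d\gamma)\sum_{x\in\gamma}f(\gamma\setminus x,x)=\int\mu(d\gamma)\int z\,dx\,e^{-E(x,\gamma)}f(\gamma,x).
\end{equation}
This is equivalent to the Dobrushin--Lanford--Ruelle equations \cite{NZ}. For superstable potentials, translation invariant tempered Gibbs measures exist at every activity \cite{Ru}, and their ergodic components are again Gibbs measures. The average of an extremal periodic Gibbs measure over a period is also ergodic, so crystals are not excluded.

Throughout the paper, $\mu$ is a probability measure on $\Gamma$ that satisfies the following condition.
\begin{description}
\item[(M)] $\mu$ is invariant and ergodic under the translations of $\R^d$, and $\int|\gamma\cap Q_0|^2\,d\mu<\infty$.
\end{description}
The Gibbs property itself will be used only in the examples and in Theorem~\ref{T3}.

\section{Kawasaki dynamics}\label{s3}

A \emph{jump} from $\gamma$ is a pair $e=(x,y)$ with $x\in\gamma$ and $y\notin\gamma$. We write
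\[
\gamma^e=\gamma\setminus x\cup y,\qquad \bar e=(y,x),\qquad m(e)=\tfrac12(x+y),\qquad j(e)=y-x.
\]
The rates are given by a translation covariant kernel $c(\gamma,de)$, concentrated on the jumps from $\gamma$. We make three assumptions.
\begin{description}
\item[(FR)] (\emph{Finite range}) There is $R>0$ such that all jumps satisfy $|j(e)|\le R$. For each Borel set $B\subset\R^d$, the restriction of $c(\gamma,\cdot)$ to $\{m(e)\in B\}$ depends only on the points of $\gamma$ at distance at most $R$ from $B$.
\item[(B)] (\emph{Bounded rate}) $\kappa:=\sup_{\gamma}c(\gamma,\{m(e)\in Q_0\})<\infty$.
\item[(DB)] (\emph{Detailed balance}) The measure $M(d\gamma,de)=\mu(d\gamma)c(\gamma,de)$ is invariant under $(\gamma,e)\mapsto(\gamma^e,\bar e)$.
\end{description}

\begin{example}\label{ex1}\rm
Let $\phi$ have finite range, be $+\infty$ for $|x|<r_0$, where $r_0>0$, and be bounded elsewhere. Let $\mu$ be any ergodic Gibbs measure. Take the rates \eqref{rates}, with $a\ge0$ even, bounded and compactly supported, $\Phi$ continuous and positive on $\R$, and $\Phi(+\infty)=0$. Choose $R$ larger than the sum of the ranges of $a$ and $\phi$. Set the rate of $e$ to zero if $\gamma$ violates the hard core within distance $R$ of $m(e)$; this changes nothing $\mu$-a.e. Then (FR) and (B) hold, and (DB) follows from \eqref{GNZ}.
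\end{example}

\begin{example}\rm
Let $\phi$ be a finite range potential without hard core, possibly singular at zero, and let $\mu$ be a Gibbs measure satisfying (M). Divide the Metropolis rate by the number of points of $\gamma$ within distance $R$ of $m(e)$. This number is the same for $\gamma$ and $\gamma^e$, so (DB) is preserved, and (B) now holds.
\end{example}

\begin{example}\rm
Take a finite range, translation covariant exchange dynamics on $\{0,1\}^{\Z^d}$ and any $\Z^d$-ergodic reversible measure. Shift the lattice by an independent uniform vector in $Q_0$, and set the rate of $e$ to zero unless the points near $m(e)$ lie in one translate of $\Z^d$. All our assumptions then hold. This includes the Ising lattice gas in its ergodic states at every temperature.
\end{example}

We construct the process graphically, as for lattice systems \cite{Li}. Each cube $Q_r$ carries an independent Poisson clock of rate $\kappa$. When it rings, a jump with $m(e)\in Q_r$ is made according to the subprobability $c(\gamma,de)/\kappa$. Let $P_t$ be the resulting semigroup. Let $P_t^\Lambda$ be the semigroup obtained by keeping only the clocks with $r\in\Lambda\subset\Z^d$.

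We consider the stationary process $(\gamma_t)_{t\in\R}$ with marginal $\mu$. The point process of its jumps has compensator $c(\gamma_{t-},de)\,dt$, and we write $\widetilde J(dt,de)$ for the compensated measure. Put
\[
(DF)(\gamma,e)=F(\gamma^e)-F(\gamma),\qquad \la U,V\ra=\frac12\int U\overline V\,dM .
\]
Below, $C$ denotes constants that may change from line to line.

\begin{lemma}\label{L1}
{\rm(i)} For $F\in\mathcal F$ and every $\Lambda\subset\Z^d$,
\begin{equation}\label{infl}
\delta_s(P^\Lambda_tF)\le Ce^{Ct}\sum_re^{-|r-s|}\delta_r(F).
\end{equation}

{\rm(ii)} $P_t=e^{-tH}$ with $H\ge0$ self-adjoint in $L^2(\mu)$, and $\mathcal F$ is a core for $H$. For $F\in\mathcal F$, and for $F=F^\eps_g$ with $g\in C_0^\infty(\R^d)$, we have $F\in\Dom H$ and $HF=-\int DF\,c(\cdot,de)$. For all $F\in\Dom H$, $\la HF,F\ra_{L^2(\mu)}=\|DF\|^2$.

{\rm(iii)} For $F\in\Dom H$ and $s<t$,
\begin{equation}\label{mart}
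F(\gamma_t)=(P_{t-s}F)(\gamma_s)+\int_s^t\!\!\int (DP_{t-u}F)(\gamma_{u-},e)\,\widetilde J(du,de).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Run two copies with the same clocks and marks, starting from configurations that differ only in $Q_s$. They can differ in $Q_r$ at time $t$ only if there is a time-ordered chain of $n\ge|r-s|/C-1$ rings that links $Q_s$ to $Q_r$ by steps of length at most $C$. The expected number of such chains with $n$ rings is at most $(Ct)^n/n!$. This gives (i).

The same bound shows that the process is well defined, and that $P^\Lambda_tF\to P_tF$ as $\Lambda\uparrow\Z^d$ for $F\in\mathcal F$. For finite $\Lambda$, the generator $H_\Lambda$ is bounded, and it is symmetric by (DB). Hence $P_t$ is symmetric. The formula for $HF$ is Dynkin's formula. For $F\in\mathcal F$ and large $\alpha$, the function $G_\Lambda=(\alpha+H_\Lambda)^{-1}F$ belongs to $\mathcal F$. By (i) and (B),
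\[
|(\alpha+H)G_\Lambda-F|=|(H-H_\Lambda)G_\Lambda|\le C_F\sum_{r\notin\Lambda}e^{-|r|}\longrightarrow0 .
\]
So $(\alpha+H)\mathcal F$ is dense and $\mathcal F$ is a core. The identity $\la HF,F\ra=\|DF\|^2$ holds on $\mathcal F$ by (DB), and it extends to $\Dom H$.

For $F\in\mathcal F$ we have $dF(\gamma_u)=-HF(\gamma_u)\,du+\int DF\,d\widetilde J$. This extends to $\Dom H$ by (ii) and the isometry for stochastic integrals. The map $u\mapsto P_{t-u}F$ is continuous in the graph norm and continuously differentiable in $L^2(\mu)$. Hence \eqref{mart} follows by Riemann sums.\quad$\square$

\section{The Laplacian on one-forms}\label{s4}

A \emph{one-form} is a complex measurable function with $V(\gamma^e,\bar e)=-V(\gamma,e)$. Let $\cK$ be the Hilbert space of one-forms with $\|V\|<\infty$. Put
\[
M^{(2)}(d\gamma,de,de')=\mu(d\gamma)\,c(\gamma,de)\,c(\gamma,de').
\]
We call two jumps \emph{far} if $|m(e)-m(e')|>2R$, and \emph{near} otherwise. For far jumps we write $D_{e'}V(\gamma,e)=V(\gamma^{e'},e)-V(\gamma,e)$. Define $\cQ=\cQ^{\far}+\cQ^{\near}$ by
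\begin{align*}
\cQ^{\far}(U,V)&=\frac14\int_{\far}D_{e'}U(\gamma,e)\,\overline{D_{e'}V(\gamma,e)}\,dM^{(2)},\\
\cQ^{\near}(U,V)&=\int_{\near}U(\gamma,e)\,\overline{V(\gamma,e')}\,dM^{(2)},
\end{align*}
on the domain $\{V\in\cK:\cQ^{\far}(V,V)<\infty\}$. By (B) and the Cauchy--Schwarz inequality, $\cQ^{\near}$ is a bounded Hermitian form.

Let $\cK_0$ be the Hilbert space of translation invariant one-forms with
\[
\|v\|_0^2=\frac12\int_{m(e)\in Q_0}|v|^2\,dM<\infty .
\]
It contains the forms $k\cdot j$, $k\in\R^d$. By the Palm disintegration of $M$ with respect to $m(e)$, the formula
\[
I_\eps(f\otimes v)(\gamma,e)=\eps^{d/2}f(\eps m(e))\,v(\gamma,e)
\]
defines a unitary operator $I_\eps:L^2(\R^d;\cK_0)\to\cK$. For $k\in\R^d$, define a form on $\cK_0$ by
\begin{multline}\label{Qk}
\cQ_k(u,v)=\frac14\int_{\far,\ m(e)\in Q_0}D_{e'}u(\gamma,e)\,\overline{D_{e'}v(\gamma,e)}\,dM^{(2)}\\
+\int_{\near,\ m(e)\in Q_0}e^{ik\cdot(m(e)-m(e'))}\,u(\gamma,e)\,\overline{v(\gamma,e')}\,dM^{(2)}.
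\end{multline}
The first term does not depend on $k$. The second term is a bounded Hermitian form. Since $|m(e)-m(e')|\le2R$ there, it is given by a power series in $k$ that converges in operator norm. We write $B_1(k)$ and $B_2(k)$ for the bounded self-adjoint operators that give its linear and quadratic parts.

\begin{proposition}\label{P1}
The forms $\cQ$ and $\cQ_k$ are densely defined, closed and non-negative. Let $\bH$ and $\bH(k)$ be the associated self-adjoint operators. Then
\begin{equation}\label{inter}
DP_tF=e^{-t\bH}DF,\qquad F\in\Dom H,\ t\ge0,
\end{equation}
and $I_\eps^{-1}\bH I_\eps$ is the Fourier multiplier with symbol $\bH(\eps k)$.
\end{proposition}

The next statement is about operators in an arbitrary complex Hilbert space. It assumes no gap above the kernel and no compactness.

\begin{proposition}\label{P2}
Let $T\ge0$ be self-adjoint, and let $\Pi$ be the orthogonal projection on $\ker T$. Let $B_1,B_2,B(\eps)$ be bounded and self-adjoint, with $\|B(\eps)\|=O(|\eps|^3)$. Assume that
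\[
T(\eps):=T+\eps B_1+\eps^2B_2+B(\eps)\ge0
\]
for all small real $\eps$. Then the formula
\begin{equation}\label{germ}
\la Ah,h\ra=\la B_2h,h\ra+\inf_{w\in\Dom T^{1/2}}\Big(\|T^{1/2}w\|^2+2\operatorname{Re}\la B_1h,w\ra\Big)
\end{equation}
defines an operator on $\ker T$ with $0\le A\le\|B_2\|$. For every $t>0$,
\[
e^{-t\,T(\eps)/\eps^2}\to e^{-tA}\Pi\qquad\text{strongly as }\eps\to0.
\]
\end{proposition}

We apply this with $T(\eps)=\bH(\eps k)$. From now on, $\Pi$ is the projection on $\ker\bH(0)$, the space of \emph{stationary harmonic forms}. We denote by $A(k)$ the operator \eqref{germ} built from $\bH(0)$, $B_1(k)$ and $B_2(k)$. It satisfies $A(sk)=s^2A(k)$ for real $s$, and $0\le A(k)\le C|k|^2$.

For a unit vector $\theta$, let $\nu_\theta$ be the spectral measure of $A(\theta)$ at the vector $\Pi(\theta\cdot j)$. It is supported in $[0,C]$, and $\nu_{-\theta}=\nu_\theta$. Define the real symmetric matrix $\sigma\ge0$ by
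\begin{equation}\label{sigma}
\theta\cdot\sigma\theta=\|\Pi(\theta\cdot j)\|_0^2=\nu_\theta([0,\infty)).
\end{equation}

\section{Main results}\label{s5}

We assume (M), (FR), (B) and (DB). Test functions are real and belong to $C_0^\infty(\R^d)$, and $\hat g(k)=\int e^{-ik\cdot x}g(x)\,dx$. Put
\[
K_t(g,f)=\int_{\R^d}\frac{dk}{(2\pi)^d}\,\hat g(k)\overline{\hat f(k)}\int\frac{1-e^{-t\lambda|k|^2}}{\lambda}\,\nu_{k/|k|}(d\lambda),
\]
where the fraction equals $t|k|^2$ at $\lambda=0$.

\begin{theorem}\label{T1}
For any test functions $g_1,\dots,g_n$, the process
\[
\big(Y^\eps_t(g_l)-Y^\eps_0(g_l)\big)_{l=1}^n,\qquad t\ge0,
\]
converges in law in $D([0,\infty),\R^n)$, as $\eps\to0$. The limit $(Z_t(g_l))_{l=1}^n$ is a continuous centered Gaussian process with
\begin{equation}\label{cov}
\E\, Z_t(g)Z_s(f)=K_t(g,f)+K_s(g,f)-K_{|t-s|}(g,f).
\end{equation}
The covariances converge as well. The matrix $\sigma$ is the Green--Kubo conductivity:
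\begin{equation}\label{GK}
\int\nabla g\cdot\sigma\nabla g\,dx=\lim_{t\to\infty}\lim_{\eps\to0}\frac1{2t\eps^2}\,\E\big(F^\eps_g(\gamma_t)-F^\eps_g(\gamma_0)\big)^2 .
\end{equation}
\end{theorem}

The next theorem describes the field itself. Whenever the integral converges absolutely, put
\[
C_t(g,f)=\int_{\R^d}\frac{dk}{(2\pi)^d}\,\hat g(k)\overline{\hat f(k)}\int \frac{e^{-|t|\lambda|k|^2}}{\lambda}\,\nu_{k/|k|}(d\lambda).
\]
For $f=g$ we allow the value $+\infty$, with $1/0=+\infty$.

\begin{theorem}\label{T2}
{\rm(i)} For every test function $g$, $C_0(g,g)\le\liminf_{\eps\to0}\E Y^\eps_0(g)^2$.

{\rm(ii)} Assume that $\limsup_{\eps\to0}\E Y^\eps_0(g)^2<\infty$ for every $g$. Let $\mathcal Y$ be the stationary centered Gaussian process with covariance $C_{t-s}(g,f)$. Given $g_1,\dots,g_n$, every sequence $\eps\to0$ has a subsequence along which $(Y^\eps_t(g_l))_{l=1}^n$ converges in law in $D([0,\infty),\R^n)$ to
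\[
\big(\mathcal Y_t(g_l)+\Xi(g_l)\big)_{l=1}^n .
\]
Here $\Xi$ is independent of $\mathcal Y$ and does not depend on time. If $\E Y^\eps_0(g)^2\to C_0(g,g)$ for every $g$, then $\Xi=0$ and the whole family converges.

{\rm(iii)} Assume that $\sigma$ is positive definite, and that $\E Y_0^\eps(g)^2\to\chi\int g^2\,dx$ for every $g$, with $\chi<\infty$. Then, for almost every $\theta$,
\begin{equation}\label{crit}
(\theta\cdot\sigma\theta)^2\le\chi\,\big\la A(\theta)\Pi(\theta\cdot j),\Pi(\theta\cdot j)\big\ra_0 .
\end{equation}
If equality holds for almost every $\theta$, then $Y^\eps$ converges to the stationary solution of \eqref{OU}.
\end{theorem}

Some condition is needed for the limit to be non-zero, since our assumptions allow $c=0$. For hard core systems, we have the following result at every activity.

\begin{theorem}\label{T3}
Let $d\ge2$, and consider Example~\ref{ex1}. There is $\ell=\ell(d,z,\phi)<\infty$ with the following property. If $a$ is bounded away from zero on $\{|x|\le\ell\}$, then $\sigma$ is positive definite for every ergodic Gibbs measure. In particular, $\E Z_t(g)^2>0$ for $t>0$ and $g\ne0$.
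\end{theorem}

\begin{remark}\rm
Each point $\lambda>0$ in the support of $\nu_\theta$ represents an Ornstein--Uhlenbeck mode with diffusion coefficient $\lambda$. An atom at zero represents conservative noise with no restoring force. By \eqref{sigma} and \eqref{GK}, the total noise strength on the diffusive scale equals the conductivity measured on long microscopic times.
\end{remark}

\begin{remark}\rm
Under our assumptions, $\nu_\theta$ need not be a single atom. Take a frozen, randomly shifted copy of $\Z^d$. On its translates by $e_1/10$ and $2e_1/5$, where $e_1$ is a coordinate vector, run two independent symmetric simple exclusion processes of density $1/2$, with rates $1$ and $2$. A particle can read off its rate from the position of the nearby frozen particles. Then $\nu_\theta$ has mass $1/4$ at $\lambda=1$ and mass $1/2$ at $\lambda=2$. In a crystal one also expects several modes, because the displacement field is slow \cite{MPP}. We do not prove this.
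\end{remark}

\begin{remark}\rm
Two questions are left open. First, we do not verify equality in \eqref{crit} at small activity, where it is expected to hold. Second, condition (B) is essential to the proof. It excludes the rates \eqref{rates} for general potentials without hard core, which are the ones treated in \cite{KKL}. Interacting Brownian particles are not covered either.
\end{remark}

\section{Proofs}\label{s6}

\noindent{\it Proof of Proposition} \ref{P1}.
Let $e$ and $e'$ be far. Then the two jumps commute, and by (FR) neither changes the rate of the other. Together with (DB), this shows that the restriction of $M^{(2)}$ to far pairs is invariant under the three maps
\[
\iota:(\gamma,e,e')\mapsto(\gamma^e,\bar e,e'),\quad
\iota':(\gamma,e,e')\mapsto(\gamma^{e'},e,\bar e'),\quad
(\gamma,e,e')\mapsto(\gamma,e',e).
\]
In particular, $D_{e'}V$ is well defined almost everywhere for $V\in\cK$. The form $\cQ^{\far}$ is closed by Fatou's lemma. Its domain is dense, since it contains all bounded one-forms that are local in $\gamma$ and vanish for large $|m(e)|$. Hence $\cQ$ is closed and densely defined. The same holds for $\cQ_k$.

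Call a one-form a \emph{test form} if it is bounded and vanishes for large $|m(e)|$. The test forms in $\Dom\cQ$ are a form core. Indeed, truncate the real and imaginary parts of $V\in\Dom\cQ$ at $\pm n$, multiply by the indicator of $\{|m(e)|\le n\}$, and use dominated convergence. For a test form $V$, put $D^*V(\gamma)=-\int V(\gamma,e)\,c(\gamma,de)$. By (DB),
\[
\la DF,V\ra=\la F,D^*V\ra_{L^2(\mu)},\qquad F\in\Dom H.
\]

Let $U,V$ be test forms. We use first the invariance under $\iota'$, which changes the sign of $V(\gamma,e')$. Then we use the invariance under $\iota$, which changes the sign of $D_{e'}U(\gamma,e)$. This gives
\begin{align*}
\int_{\far}U(\gamma,e)\overline{V(\gamma,e')}\,dM^{(2)}
&=-\frac12\int_{\far}D_{e'}U(\gamma,e)\,\overline{V(\gamma,e')}\,dM^{(2)}\\
&=\frac14\int_{\far}D_{e'}U(\gamma,e)\,\overline{D_eV(\gamma,e')}\,dM^{(2)} .
\end{align*}
Adding the near pairs, we obtain the Bochner identity
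\begin{equation}\label{boch}
\la D^*U,D^*V\ra_{L^2(\mu)}=\cQ^{\near}(U,V)+\frac14\int_{\far}D_{e'}U(\gamma,e)\,\overline{D_eV(\gamma,e')}\,dM^{(2)} .
\end{equation}
For $U=V$, the last term is at most $\cQ^{\far}(V,V)$, by the Cauchy--Schwarz inequality and the symmetry in $e,e'$. Thus $\cQ(V,V)\ge\|D^*V\|^2\ge0$ on a form core, and so $\cQ\ge0$.

Now take $U=DF$ with $F\in\mathcal F$. Then
\[
D_{e'}U(\gamma,e)=F((\gamma^{e})^{e'})-F(\gamma^e)-F(\gamma^{e'})+F(\gamma)
\]
is symmetric in $e,e'$. It vanishes unless both midpoints lie in a fixed bounded set. Hence $DF\in\Dom\cQ$. Exchanging $e$ and $e'$ in \eqref{boch}, we get
\begin{equation}\label{QH}
\cQ(DF,V)=\la HF,D^*V\ra_{L^2(\mu)},\qquad \cQ(DF,DF)=\|HF\|^2_{L^2(\mu)},
\end{equation}
for all test forms $V\in\Dom\cQ$. Since $\mathcal F$ is a core for $H$ and $\cQ$ is closed, the inclusion $DF\in\Dom\cQ$ and \eqref{QH} extend to all $F\in\Dom H$.

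Let $F\in\Dom H$, $\alpha>0$ and $G=(\alpha+H)^{-1}F$. Then \eqref{QH} gives
\[
\cQ(DG,V)+\alpha\la DG,V\ra=\la F,D^*V\ra_{L^2(\mu)}=\la DF,V\ra
\]
on a form core. Therefore $D(\alpha+H)^{-1}F=(\alpha+\bH)^{-1}DF$. Since $(1+tH/n)^{-n}F\to P_tF$ in the graph norm, \eqref{inter} follows.

It remains to pass to the Fourier transform. The operation $D_{e'}$ does not change $m(e)$. Hence $\cQ^{\far}(I_\eps\Psi,I_\eps\Psi)$ is the integral over $x\in\R^d$ of the first term of \eqref{Qk}, evaluated at $\Psi(x)$. For $U=I_\eps(f\otimes u)$ and $V=I_\eps(f'\otimes v)$, the Palm disintegration gives
\[
\cQ^{\near}(U,V)=\int_{\near,\ m(e)\in Q_0}\Big(\int f(x)\overline{f'\big(x+\eps m(e')-\eps m(e)\big)}\,dx\Big)u(\gamma,e)\overline{v(\gamma,e')}\,dM^{(2)} .
\]
By Plancherel's theorem,
\[
\cQ(I_\eps\Psi,I_\eps\Psi)=\int\frac{dk}{(2\pi)^d}\,\cQ_{\eps k}\big(\hat\Psi(k),\hat\Psi(k)\big).
\]
Take $\Psi=f\otimes v$ with arbitrary $f\in L^2(\R^d)$. Since $\cQ\ge0$ and $\cQ_k(v,v)$ is continuous in $k$, we conclude that $\cQ_k\ge0$ for every $k$.\quad$\square$\vspace{2mm}

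\noindent{\it Proof of Proposition} \ref{P2}.
Let $q_\eps$ be the quadratic form of $T(\eps)$. For $h\in\ker T$ and $w\in\Dom T^{1/2}$,
\[
0\le q_\eps(h+\eps w)=\eps\la B_1h,h\ra+\eps^2\Big(\|T^{1/2}w\|^2+2\operatorname{Re}\la B_1h,w\ra+\la B_2h,h\ra\Big)+O(|\eps|^3).
\]
As $\eps$ can have either sign, $\la B_1h,h\ra=0$, and the bracket is non-negative. Replacing $w$ by its complex multiples, we get
\[
|\la B_1h,w\ra|^2\le\la B_2h,h\ra\,\|T^{1/2}w\|^2 .
\]
The range of $T^{1/2}$ is dense in $(\ker T)^\perp$. So there is a bounded operator $S:\ker T\to(\ker T)^\perp$ with
\begin{equation}\label{S}
\la B_1h,w\ra=\la Sh,T^{1/2}w\ra,\qquad \|Sh\|^2\le\la B_2h,h\ra .
\end{equation}
Thus \eqref{germ} defines $A=\Pi B_2\Pi-S^*S$, and $0\le A\le\|B_2\|$.

Next, the term with $B_1$ cancels in $2T(\eps)-T(2\eps)$. Since $T(2\eps)\ge0$, this yields the key estimate
\begin{equation}\label{gard}
\|T^{1/2}v\|^2\le2q_\eps(v)+C\eps^2\|v\|^2 .
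\end{equation}

Fix $\alpha>0$ and a vector $f$, and let $u_\eps=(\alpha+\eps^{-2}T(\eps))^{-1}f$. Both $\|u_\eps\|$ and $\eps^{-2}q_\eps(u_\eps)$ are bounded. By \eqref{gard}, so is $\zeta_\eps=\eps^{-1}T^{1/2}u_\eps$. Pass to a subsequence along which $u_\eps\to u$ and $\zeta_\eps\to\zeta$ weakly. Then $u\in\ker T$ and $\zeta\in(\ker T)^\perp$. For $v\in\Dom T^{1/2}$, the resolvent equation reads
\[
\alpha\la u_\eps,v\ra+\eps^{-1}\la\zeta_\eps,T^{1/2}v\ra+\eps^{-1}\la B_1u_\eps,v\ra+\la B_2u_\eps,v\ra=\la f,v\ra+O(\eps)\|v\| .
\]
Taking $v=\eps w$, we get $\la\zeta,T^{1/2}w\ra+\la B_1u,w\ra=0$ in the limit. By \eqref{S}, this means $\zeta=-Su$. Now take $v=h\in\ker T$. The second term vanishes. By \eqref{S}, the third equals $\la\zeta_\eps,Sh\ra$, which tends to $-\la Su,Sh\ra$. Hence $(\alpha+A)u=\Pi f$. The limit is unique, so $u_\eps\to(\alpha+A)^{-1}\Pi f$ weakly along the whole family.

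The functions $\alpha\mapsto\la u_\eps,f\ra$ are convex and converge pointwise to a smooth function. So their derivatives $-\|u_\eps\|^2$ converge to $-\|(\alpha+A)^{-1}\Pi f\|^2$, and the convergence of $u_\eps$ is strong. Finally, $e^{-tx}$ is a uniform limit on $[0,\infty)$ of polynomials in $(1+x)^{-1}$ without constant term. This gives the convergence of the semigroups.\quad$\square$\vspace{2mm}

For a real $\Theta\in L^2(\R\times\R^d;\cK_0)$, written as $t\mapsto\Theta_t\in L^2(\R^d;\cK_0)$, put
\[
X_\eps(\Theta)=\eps\int\!\!\int(I_\eps\Theta_{\eps^2s})(\gamma_{s-},e)\,\widetilde J(ds,de).
\]
By stationarity, $\E X_\eps(\Theta)^2=2\|\Theta\|^2$ for every $\eps$. The next lemma is the only place where the ergodicity of $\mu$ is used.

\begin{lemma}\label{L2}
If $\Theta_t=0$ for $t<-T$, then, as $\eps\to0$,
\[
\E\big[e^{iX_\eps(\Theta)}\,\big|\,\gamma_{-T/\eps^2}\big]\to e^{-\|\Theta\|^2}\quad\text{in }L^1 .
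\]
\end{lemma}

\noindent{\it Proof.} By the isometry, it suffices to treat finite sums $\Theta=\sum_lf_l(t,x)v_l$. Here the $f_l$ are continuous with compact support in $(-T,\infty)\times\R^d$, and the $v_l\in\cK_0$ are real and bounded. Put $U_s=\eps I_\eps\Theta_{\eps^2s}$. Then $|U_s|\le C\eps^{1+d/2}$, and
\[
\int\!\!\int U_s^2\,c(\gamma_s,de)\,ds=\sum_{l,l'}\int dt\ \eps^d\!\int (f_lf_{l'})(t,\eps m(e))\,(v_lv_{l'})(\gamma_{t/\eps^2},e)\,c(\gamma_{t/\eps^2},de).
\]
By (B), the inner integral is bounded by a constant. For fixed $t$, the configuration $\gamma_{t/\eps^2}$ has law $\mu$. By the mean ergodic theorem for translations, the inner integral therefore tends in $L^1$ to $2\la v_l,v_{l'}\ra_0\int f_lf_{l'}(t,x)\,dx$. It follows that
\[
W_\eps:=\int\!\!\int\big(e^{iU_s}-1-iU_s\big)\,c(\gamma_s,de)\,ds
\]
is bounded by a constant and tends to $-\|\Theta\|^2$ in $L^1$. The exponential martingale is thus bounded, and it gives $\E[e^{iX_\eps(\Theta)-W_\eps}\mid\gamma_{-T/\eps^2}]=1$. The lemma follows.\quad$\square$\vspace{2mm}

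\noindent{\it Proof of Theorem} \ref{T1}.
We write $P^\eps_t=P_{t/\eps^2}$ and
\[
\Psi^{\eps,g}_t=\eps^{-1}I_\eps^{-1}DP^\eps_tF^\eps_g\in L^2(\R^d;\cK_0).
\]

\emph{Step 1: convergence of the gradients.} By Taylor's formula,
\begin{equation}\label{taylor}
DF^\eps_g(\gamma,e)=\eps^{1+d/2}\big(\nabla g(\eps m(e))\cdot j(e)+O(\eps)\big),
\end{equation}
and the left side vanishes unless $\eps|m(e)|\le C$. So $\Psi^{\eps,g}_0\to\nabla g\cdot j$ in $L^2(\R^d;\cK_0)$. By Proposition~\ref{P1}, $\Psi^{\eps,g}_t$ is obtained from $\Psi^{\eps,g}_0$ by the Fourier multiplier $e^{-t\bH(\eps k)/\eps^2}$, which is a contraction. Proposition~\ref{P2} and dominated convergence in $k$ give, for every $t>0$,
\begin{equation}\label{two}
\Psi^{\eps,g}_t\to\Psi^g_t\ \text{ in }L^2(\R^d;\cK_0),\qquad \hat\Psi^g_t(k)=i\hat g(k)\,e^{-tA(k)}\Pi(k\cdot j).
\end{equation}
The norms $\|\Psi^{\eps,g}_t\|$ are bounded uniformly in $t\ge0$ and $\eps\le1$.

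\emph{Step 2: covariances.} By Lemma~\ref{L1}(ii) and \eqref{two},
\begin{equation}\label{Keps}
\la(1-P^\eps_t)F^\eps_g,F^\eps_f\ra_{L^2(\mu)}=\int_0^t\la\Psi^{\eps,g}_u,\Psi^{\eps,f}_0\ra\,du\longrightarrow K_t(g,f).
\end{equation}
The covariance of $Y^\eps_t(g)-Y^\eps_0(g)$ and $Y^\eps_s(f)-Y^\eps_0(f)$ equals
\[
\la(1-P^\eps_t-P^\eps_s+P^\eps_{|t-s|})F^\eps_g,F^\eps_f\ra_{L^2(\mu)} .
\]
So it converges to the right side of \eqref{cov}.

For a fixed microscopic time $u$, the multiplier $e^{-u\bH(\eps k)}$ tends to $e^{-u\bH(0)}$. Hence
\begin{equation}\label{micro}
\lim_{\eps\to0}\eps^{-2}\la DP_uF^\eps_g,DF^\eps_g\ra=\int\frac{dk}{(2\pi)^d}\,|\hat g(k)|^2\la e^{-u\bH(0)}k\cdot j,k\cdot j\ra_0 .
\end{equation}
As $u\to\infty$, we have $e^{-u\bH(0)}\to\Pi$ strongly, so the right side tends to $\int\nabla g\cdot\sigma\nabla g\,dx$. Averaging over $u\in[0,t]$ gives \eqref{GK}.

\emph{Step 3: finite-dimensional distributions.} Fix $T>0$ and $t\ge0$. We apply \eqref{mart} from the time $-T/\eps^2$, and then use \eqref{two} and the isometry. This gives
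\begin{equation}\label{rep}
Y^\eps_t(g)=(P^\eps_{t+T}F^\eps_g)(\gamma_{-T/\eps^2})+X_\eps(\Theta^{T,t,g})+o(1)\quad\text{in }L^2,
\end{equation}
where $\Theta^{T,t,g}_s=\Psi^g_{t-s}$ for $-T\le s<t$, and $\Theta^{T,t,g}_s=0$ otherwise. The first term hardly depends on $t$. Indeed, $e^{-2Tx}(1-e^{-tx})^2\le t^2x/T$ for $x\ge0$, so the spectral theorem gives
\begin{equation}\label{past}
\|(P^\eps_{t+T}-P^\eps_T)F^\eps_g\|^2_{L^2(\mu)}\le\frac{t^2}{T}\,\eps^{-2}\|DF^\eps_g\|^2\le\frac{Ct^2}{T}.
\end{equation}
This bound does not involve the variance of $F^\eps_g$.

Let $S_\eps=\sum_l(Y^\eps_{t_l}(g_l)-Y^\eps_0(g_l))$ be any finite sum. By \eqref{rep} and \eqref{past},
\[
\limsup_{\eps\to0}\|S_\eps-X_\eps(\Theta^T)\|_{L^2}\le CT^{-1/2},\qquad
\Theta^T=\sum_l\big(\Theta^{T,t_l,g_l}-\Theta^{T,0,g_l}\big).
\]
By Lemma~\ref{L2}, $X_\eps(\Theta^T)$ converges in law to a centered Gaussian variable with variance $2\|\Theta^T\|^2=\E X_\eps(\Theta^T)^2$. Letting $T\to\infty$, we find that
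\[
\E e^{iS_\eps}-e^{-\E S_\eps^2/2}\to0 .
\]
Together with Step 2, this proves the convergence of the finite-dimensional distributions.

\emph{Step 4: tightness.} We use the forward-backward decomposition \cite{LZ}. Consider the martingale
\[
\mathcal M^\eps_t=Y^\eps_t(g)-Y^\eps_0(g)+\int_0^{t/\eps^2}HF^\eps_g(\gamma_s)\,ds,\qquad 0\le t\le T.
\]
By \eqref{taylor} and (B), its jumps are $O(\eps^{1+d/2})$, and its predictable quadratic variation is Lipschitz in $t$ with a deterministic constant independent of $\eps$. So the laws of $\mathcal M^\eps$ are tight and have continuous limit points \cite[Theorem~VI.4.13 and Proposition~VI.3.26]{JS}. Let $\mathcal M^{\eps,*}$ be the same martingale for the process reversed from the time $T/\eps^2$. It has the same law as $\mathcal M^\eps$, by reversibility. Up to the size of one jump,
\[
Y^\eps_t(g)-Y^\eps_0(g)=\tfrac12\big(\mathcal M^\eps_t+\mathcal M^{\eps,*}_{T-t}-\mathcal M^{\eps,*}_T\big).
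\]
Hence the increments are tight and have continuous limit points.\quad$\square$\vspace{2mm}

\noindent{\it Proof of Theorem} \ref{T2}.
(i) For $f=g$, the left side of \eqref{Keps} is at most $\E Y_0^\eps(g)^2$. Let $\eps\to0$ and then $t\to\infty$, and use monotone convergence.

(ii) By (i), the form $C_t$ is finite. By \eqref{two} and the spectral theorem,
\[
2\la\Theta^{T,t,g},\Theta^{T,s,f}\ra\to C_{t-s}(g,f)\qquad\text{as }T\to\infty .
\]
Let $\mathcal G$ be the linear span of the given test functions. Choose a subsequence along which the random linear functional $Y^\eps_0$ on $\mathcal G$ converges in law to some $Y_0$. Write $\varphi^\eps_T(g)=\int\exp(iP^\eps_TF^\eps_g)\,d\mu$. By \eqref{rep} with $t=0$ and Lemma~\ref{L2},
\[
\varphi_T(g):=\lim_{\eps\to0}\varphi^\eps_T(g)=e^{\|\Theta^{T,0,g}\|^2}\,\E e^{iY_0(g)} .
\]
As $T\to\infty$, this tends to $\varphi(g)=e^{C_0(g,g)/2}\,\E e^{iY_0(g)}$. The function $\varphi$ is continuous on $\mathcal G$, and it is a limit of positive definite functions. So it is the characteristic function of a random linear functional $\Xi$.

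Now take any finite collection of times $t_l$ and functions $f_l\in\mathcal G$. By \eqref{rep}, \eqref{past} and Lemma~\ref{L2}, every limit point of $\E\exp\big(i\sum_lY^\eps_{t_l}(f_l)\big)$ along the subsequence is within $CT^{-1/2}$ of
\[
\varphi_T\Big(\sum_lf_l\Big)\exp\Big(-\Big\|\sum_l\Theta^{T,t_l,f_l}\Big\|^2\Big).
\]
Letting $T\to\infty$, we obtain the characteristic function of $\sum_l(\mathcal Y_{t_l}(f_l)+\Xi(f_l))$, with $\mathcal Y$ and $\Xi$ independent. Tightness follows from Theorem~\ref{T1}. Finally, Fatou's lemma gives $C_0(g,g)+\E\,\Xi(g)^2\le\limsup_{\eps\to0}\E Y^\eps_0(g)^2$, which proves the last assertion.

(iii) By (i), $C_0(g,g)\le\chi\int g^2\,dx$ for all real test functions. The symbol of $C_0$ is even and homogeneous of degree zero. Hence $\int\lambda^{-1}\nu_\theta(d\lambda)\le\chi$ for almost every $\theta$. By the Cauchy--Schwarz inequality,
\[
(\theta\cdot\sigma\theta)^2\le\int\lambda^{-1}\,\nu_\theta(d\lambda)\int\lambda\,\nu_\theta(d\lambda)\le\chi\int\lambda\,\nu_\theta(d\lambda),
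\]
which is \eqref{crit}. In the case of equality, $\nu_\theta$ is a single atom and $\int\lambda^{-1}\nu_\theta(d\lambda)=\chi$. So the atom is at $\theta\cdot\sigma\theta/\chi$, and $C_0(g,g)=\chi\int g^2\,dx$. By (ii), $Y^\eps$ converges to $\mathcal Y$, which then has the covariance of the stationary solution of \eqref{OU}.\quad$\square$\vspace{2mm}

\noindent{\it Proof of Theorem} \ref{T3}.
The idea is to let a vacancy walk on the points of $\gamma$. We bound the conductivity of this walk by counting disjoint crossings, as for random resistor networks \cite{CC}.

There is a constant $b$ such that $|E(x,\gamma)|\le b$ whenever $\gamma$ respects the hard core and $E(x,\gamma)<\infty$. Given the configuration outside a cube of side $L>2r_0$, the cube is empty with probability at most
\[
p=\big(1+ze^{-b}(L-2r_0)^d\big)^{-1}.
\]
Choose $L$ so that $p<16^{-2}$, and put $\ell=L\sqrt{d+3}$. Any two points in cubes with a common face are then at distance at most $\ell$. Any $n$ given disjoint cubes are all empty with probability at most $p^n$.

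Consider a planar $N\times N$ array of such cubes. Suppose it has fewer than $N/2$ disjoint left-right crossings by non-empty cubes with common faces. By Menger's theorem and planar duality, there is then a self-avoiding top-bottom path, with diagonal steps allowed, in which more than half of the cubes are empty. The probability of this is at most $N\sum_{n\ge N}16^np^{n/2}$, which is less than $1/2$ for large $N$.

Assume that $\sigma\theta=0$ for a unit vector $\theta$. Choose orthonormal coordinates $x=(x^1,x^\perp)$ with $x^1=\theta\cdot x$. For an integer $n\ge1$, take $g(x)=g_1(x^1)g_2(x^\perp/n)$, where $g_1(s)=s$ on $[0,1]$ and $g_2=1$ on $[0,1]^{d-1}$. Then
\begin{equation}\label{small}
\int\nabla g\cdot\sigma\nabla g\,dx=O(n^{d-3}).
\end{equation}

Fix a microscopic time $t$, and put $G=P_tF^\eps_g=F^\eps_g-\int_0^tP_sHF^\eps_g\,ds$. By \eqref{taylor}, (FR) and (B), $\delta_r(HF^\eps_g)\le C\eps^{1+d/2}$ for all $r$. Hence \eqref{infl} gives, uniformly in $\gamma$ and $x\in\gamma$,
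\begin{equation}\label{psi}
\psi(\gamma,x):=G(\gamma)-G(\gamma\setminus x)=\eps^{d/2}\big(g(\eps x)+O(\eps)\big),
\end{equation}
where the error constant may depend on $t$ and $g$. For distinct $x,y\in\gamma$, the difference $\psi(\gamma,x)-\psi(\gamma,y)$ is the value of $DG$ at the jump $(y,x)$ from $\gamma\setminus x$. If $|x-y|\le\ell$ and $\gamma$ respects the hard core, the rate density of this jump is bounded below by a positive constant. So \eqref{GNZ} yields
\begin{equation}\label{vac}
\int\mu(d\gamma)\sum_{x,y\in\gamma,\ |x-y|\le\ell}|\psi(\gamma,x)-\psi(\gamma,y)|^2\le C\|DG\|^2,
\end{equation}
with $C$ independent of $\eps$, $t$ and $n$.

Let $N=\lfloor1/(\eps L)\rfloor$. For small $\eps$, the box $[0,1/\eps]\times[0,n/\eps]^{d-1}$ contains at least $c_1n^{d-1}\eps^{2-d}$ disjoint planar $N\times N$ arrays whose rows are parallel to $\theta$. Here $c_1>0$ depends only on $d$ and $L$. With probability at least $1/2$, a given array has at least $N/2$ disjoint crossings. Choose one particle in each cube of these crossings. By \eqref{psi}, $\psi$ changes by at least $\eps^{d/2}/2$ along each crossing, and there are at most $N^2$ steps in total. By the Cauchy--Schwarz inequality, the array contributes at least
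\[
N^{-2}\big(N\eps^{d/2}/4\big)^2=\eps^d/16
\]
to the sum in \eqref{vac}. Summing over the arrays, we get
\[
\liminf_{\eps\to0}\eps^{-2}\|DP_tF^\eps_g\|^2\ge c_2n^{d-1},
\]
with $c_2>0$ independent of $t$ and $n$. By \eqref{inter}, the left side equals \eqref{micro} with $u=2t$. Letting $t\to\infty$, we obtain $\int\nabla g\cdot\sigma\nabla g\,dx\ge c_2n^{d-1}$. For large $n$, this contradicts \eqref{small}.\quad$\square$

\begin{thebibliography}{99}
\small
\bibitem{ADL} S. Albeverio, A. Daletskii, E. Lytvynov, Laplace operators on differential forms over configuration spaces, J. Geom. Phys. 37 (2001) 15--46.
\bibitem{BS} K. Bannai, M. Sasada, Varadhan's decomposition of shift-invariant closed $L^2$-forms for large scale interacting systems on the Euclidean lattice, arXiv:2111.08934.
\bibitem{BiSu} M. Sh. Birman, T. A. Suslina, Second order periodic differential operators. Threshold properties and homogenization, St. Petersburg Math. J. 15 (2004) 639--714.
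\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, J. Funct. Anal. 232 (2006) 222--258.
\bibitem{BF} M. Briane, G. Francfort, Loss of ellipticity through homogenization in linear elasticity, Math. Models Methods Appl. Sci. 25 (2015) 905--928.
\bibitem{BR} Th. Brox, H. Rost, Equilibrium fluctuations of stochastic particle systems: the role of conserved quantities, Ann. Probab. 12 (1984) 742--759.
\bibitem{Ch} C.-C. Chang, Equilibrium fluctuations of nongradient reversible particle systems, in: Nonlinear Stochastic PDEs, IMA Vol. Math. Appl. 77, Springer, 1996.
\bibitem{CC} J. T. Chayes, L. Chayes, Bulk transport properties and exponent inequalities for random resistor and flow networks, Comm. Math. Phys. 105 (1986) 133--152.
\bibitem{DPSW} A. De Masi, E. Presutti, H. Spohn, W. D. Wick, Asymptotic equivalence of fluctuation fields for reversible exclusion processes with speed change, Ann. Probab. 14 (1986) 409--423.
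\bibitem{Do} B. Doyon, Hydrodynamic projections and the emergence of linearised Euler equations in one-dimensional isolated systems, arXiv:2011.00611.
\bibitem{Fu} T. Funaki, Equilibrium fluctuations for lattice gas, in: It\^o's Stochastic Calculus and Probability Theory, Springer, 1996.
\bibitem{GMT} G. Geymonat, S. M\"uller, N. Triantafyllidis, Homogenization of nonlinearly elastic materials, microscopic bifurcation and macroscopic loss of rank-one convexity, Arch. Rational Mech. Anal. 122 (1993) 231--290.
\bibitem{GOS} G. Giacomin, S. Olla, H. Spohn, Equilibrium fluctuations for $\nabla\varphi$ interface model, Ann. Probab. 29 (2001) 1138--1172.
\bibitem{GKLR} M. Grothaus, Yu. G. Kondratiev, E. Lytvynov, M. R\"ockner, Scaling limit of stochastic dynamics in classical continuous systems, Ann. Probab. 31 (2003) 1494--1532.
\bibitem{GMN} C. Gu, J.-C. Mourrat, M. Nitzschner, Quantitative equilibrium fluctuations for interacting particle systems, arXiv:2401.10080.
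\bibitem{GZ} C. Gu, B. Zhou, Quadratic fluctuations of speed-change Kawasaki dynamics, arXiv:2607.01629.
\bibitem{HS} B. Helffer, J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, J. Stat. Phys. 74 (1994) 349--409.
\bibitem{JS} J. Jacod, A. N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed., Springer, 2003.
\bibitem{KV} C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, Comm. Math. Phys. 104 (1986) 1--19.
\bibitem{KKL} Yu. G. Kondratiev, O. V. Kutoviy, E. W. Lytvynov, Diffusion approximation for equilibrium Kawasaki dynamics in continuum, Stochastic Process. Appl. 118 (2008) 1278--1299.
\bibitem{KLR} Yu. G. Kondratiev, E. Lytvynov, M. R\"ockner, Equilibrium Kawasaki dynamics of continuous particle systems, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 10 (2007) 185--209.
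\bibitem{Li} T. M. Liggett, Interacting Particle Systems, Springer, 1985.
\bibitem{Lu} S. Lu, Equilibrium fluctuations of a one-dimensional nongradient Ginzburg--Landau model, Ann. Probab. 22 (1994) 1252--1272.
\bibitem{LZ} T. J. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, Ast\'erisque 157--158 (1988) 249--271.
\bibitem{MPP} P. C. Martin, O. Parodi, P. S. Pershan, Unified hydrodynamic theory for crystals, liquid crystals, and normal fluids, Phys. Rev. A 6 (1972) 2401--2420.
\bibitem{NS} A. Naddaf, T. Spencer, On homogenization and scaling limit of some gradient perturbations of a massless free field, Comm. Math. Phys. 183 (1997) 55--84.
\bibitem{NZ} X. X. Nguyen, H. Zessin, Integral and differential characterizations of the Gibbs process, Math. Nachr. 88 (1979) 105--115.
\bibitem{Ru} D. Ruelle, Superstable interactions in classical statistical mechanics, Comm. Math. Phys. 18 (1970) 127--159.
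\bibitem{Sp86} H. Spohn, Equilibrium fluctuations for interacting Brownian particles, Comm. Math. Phys. 103 (1986) 1--33.
\bibitem{Sp91} H. Spohn, Large Scale Dynamics of Interacting Particles, Springer, 1991.
\bibitem{Va} S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions II, in: Asymptotic Problems in Probability Theory, Pitman Res. Notes Math. Ser. 283, 1993, 75--128.
\bibitem{VY} S. R. S. Varadhan, H.-T. Yau, Diffusive limit of lattice gas with mixing conditions, Asian J. Math. 1 (1997) 623--678.
\end{thebibliography}

\end{document}
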